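# The condensation threshold of a many-component Bose field in the dilute limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the onset of condensation in the classical field theory of a dilute Bose gas with $N$ real components, with the ultraviolet cutoff removed at fixed $N$. For large $N$ we prove that the condensate density near the transition is $(\rho-\rho_*)_+$, with $\rho_*$ explicit. The error is smaller than the interaction-induced shift by a power of $N$. The coefficient of the linear shift of the onset temperature is therefore $c_1=8\pi/[3\zeta(3/2)^{4/3}]+O(N^{-c})$, and the density and condensate have no jump on the scale of this shift. No class of diagrams is assumed to dominate. The proof combines reflection positivity, a renormalization flow with a controlled remainder, and a screened Bogoliubov inequality.

## I. Introduction

Repulsion shifts the condensation temperature of a uniform dilute Bose gas by $\Delta T_c/T_c^0=c_1an^{1/3}$. The coefficient is set by a classical $|\phi|^4$ field at its critical point [1], where perturbation theory fails. Watabe and Ohashi [2] compared four many-body approximations, which gave $c_1$ between 1.1 and 6.7 and disagreed on the order of the transition. Only their simplified random-phase approximation (s-RPA) was both of second order and consistent with the Nepomnyashchii–Nepomnyashchii (NN) identity [3]. None of the four comes with an error estimate.

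Simulations give $c_1\simeq1.3$ [4]. For $N$ real components, Baym, Blaizot and Zinn-Justin [5] obtained $c_1=2.33$ from a formal $1/N$ expansion. The next order [6] and a self-consistent version [7] have also been computed.

Rigorous results are much weaker. For the quantum gas, condensation is known at sufficiently low temperature [8], and the upper bound on the shift is of order $(an^{1/3})^{1/2}$ [9]. For the classical field, the infrared bound [10] shows that the shift is nonnegative. At fixed lattice spacing, the $1/N$ expansion is asymptotic above the spherical critical temperature [11], and the limit $N\to\infty$ is known at all temperatures [12]. In the continuum, this limit has been established on a torus for large mass or weak coupling [13]. These results do not resolve the shift.

The dilute limit poses a specific difficulty. It removes the cutoff $\varepsilon$ at fixed $N$, and the mass counterterm then grows like $N^{-1}\log(1/\varepsilon)$. It is not small, however large $N$ is. In this paper we obtain estimates uniform in $\varepsilon$, and with them the value of Ref. [5] and the condensate curve across the transition.

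The renormalization flow is Polchinski's [14], in the stochastic form reviewed in Ref. [15]. Estimating an approximate solution through a backward equation follows Ref. [16]. Here reflection positivity supplies the a priori bounds for that equation. The infrared argument refines the classical Bogoliubov inequality [17].

Section II states the result and the tools. Section III computes the shift, and Sec. IV controls the longest wavelengths and completes the proof. Section V concerns the NN identity. We set $\hbar=k_{\rm B}=1$.

## II. Formulation

### A. Model and result

Let $\phi_x\in\mathbb R^N$ on $\varepsilon\mathbb Z^3$, with weight $e^{-S}$ and
$$
S=\int dx\Big[\tfrac12|\nabla\phi|^2+\frac{\lambda}{4N}\big(|\phi|^2-N\alpha\big)^2\Big].\tag{1}
$$
This describes $N/2$ species with a common scattering length $a$. The coupling is $\lambda=16\pi^2Na/\Lambda^2$, where $\Lambda$ is the thermal wavelength [5]. The dilute limit is $\varepsilon\lambda\to0$. We use units with $\lambda=1$.

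We add a field $h$ along component $N$ on an even torus. We take the infinite-volume limit, and then $h\downarrow0$ through points where the pressure is differentiable. The state $\langle\cdot\rangle$ is any subsequential limit. Put
$$
M=\langle\phi^N\rangle,\qquad n_0=M^2/N,\qquad \rho=\langle|\phi|^2\rangle/N .
$$
Let $C=1/\hat p^2$ be the lattice Green's function. The ideal critical density is $\rho_0=C(x=0)$.

**Theorem.** *There are $c>0$ and $N_0$ with the following property. For every $N\ge N_0$ and every $\varepsilon\le\varepsilon_0(N)$ there is a number $\alpha_*$ such that, for $|\alpha-\alpha_*|\le N^{-1}\log N$,*
$$
\rho-\rho_*=\alpha-\alpha_*+O(N^{-1-c}),\qquad n_0=(\rho-\rho_*)_++O(N^{-1-c}),\tag{2}
$$
*where*
$$
\rho_*=\rho_0-\frac{1}{16\pi^2N}.\tag{3}
$$
*The error bounds are uniform in $\varepsilon$ and in the choice of state.*

Below, $A\lesssim B$ means $A\le{\rm const}\cdot B$, uniformly in $N$ and $\varepsilon$. The symbol $\|\cdot\|$ denotes any fixed moment norm. Momentum integrals include the factor $(2\pi)^{-3}$. A function has *scale* $s$ if it is bounded by ${\rm const}\cdot s^{-3}$ and decays faster than any power of $|x-x_0|/s$ about some point $x_0$.

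### B. Exact inequalities

We use two consequences of reflection positivity [10].

*Gaussian domination.* For $\tilde\phi=\phi-\langle\phi\rangle$,
$$
\Big\langle \exp\sum_i\tilde\phi^i(f_i)\Big\rangle\le\exp\tfrac12\sum_i(f_i,Cf_i).\tag{4}
$$
On the torus this holds for test functions of mean zero. It extends to all test functions in our state, because the zero mode concentrates where the pressure is differentiable.

Averaging (4) over Gaussian $f_i$ gives $\langle e^{(\tilde\phi,B\tilde\phi)/2}\rangle\le\det(1-BC)^{-N/2}$ for small $B\ge0$. Hence, for every $B\ge0$,
$$
\big\|\big[N^{-1}(\tilde\phi,B\tilde\phi)-{\rm tr}\,BC\big]_+\big\|\lesssim N^{-1/2}[{\rm tr}(BC)^2]^{1/2}.\tag{5}
$$

*Chessboard estimate.* Write $\alpha=\alpha_0-\tau$, with $\alpha_0(N,\varepsilon)$ fixed in Appendix A. Let $\mathsf p(\tau)$ be the pressure, with $\tau$ entering $S$ as $\frac12\tau|\phi|^2$. Then
$$
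\big\langle e^{-\int t|\phi|^2}\big\rangle\le\exp\int dx\,[\mathsf p(\tau+2t(x))-\mathsf p(\tau)].\tag{6}
$$

Let $G$ and $G_\parallel$ be the covariances of $\phi^1$ and $\phi^N$, and let $\bar G$ be the average over all components. By (4), each is at most $C$. Define the deficits $\delta=\int(C-G)$, and likewise $\delta_\parallel$ and $\bar\delta$. Then
$$
\rho-\rho_0=n_0-\bar\delta .\tag{7}
$$
We also define the real number $m^2$ and the error parameters
$$
m^2=\tau+\rho-\rho_0,\qquad D=n_0+\bar\delta+N^{-1}\log^2N,\qquad\theta=N^{-1/2}+D .
$$

### C. Coarse-grained field

Fix a smooth nonincreasing function $\beta$, equal to 1 on $[0,1]$ and to 0 on $[4,\infty)$. Put
$$
\beta_L=\beta(L^2\hat p^2),\qquad A_L=L^{-2}\beta_L^2,\qquad C_L=(\hat p^2+A_L)^{-1},\qquad C_>=C-C_L .
$$
Let $W_L$ be a Gaussian process independent of $\phi$, with covariance $A_L$ and independent increments in $L$. Define
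$$
y_L=C_L(A_L\phi+W_L),\qquad q(x,x')=N^{-1}y_L(x)\cdot y_L(x')-C_>(x-x').
$$
Let $\mathcal F_L$ be generated by the $y_s$ with $s\ge L$. The field $y=y_L$ obeys (4) with $C_>$ in place of $C$. The exact force on it is $F^{\rm ex}=\langle\sigma\phi\,|\,\mathcal F_L\rangle$, where $\sigma=|\phi|^2/N-\alpha$.

**Proposition 1.** *Let $|\tau|\le2$ and $L\le\min(1,1/n_0)$. For each $\nu$ there is a polynomial functional $\mathcal V(q)$ whose force $F=\Sigma y$, with $\Sigma=2\delta\mathcal V/\delta q$, satisfies*
$$
\|\beta_{L/2}(F^{\rm ex}-F)(x)\|_2\lesssim N^{1/2}L^\nu .\tag{8}
$$
*It has the form*
$$
\Sigma=\sigma_y(x)\delta(x-x')+\Sigma_0+\Sigma_1[q]+\Sigma_2[q,q]+\cdots,\qquad \sigma_y=q(x,x)-\frac2NC_>(0)+\tau .\tag{9}
$$
*The kernels decay rapidly on scale $L$. With $\mathcal L=1+|\log L|$, their integrated sizes are $\lesssim\mathcal L/N+L^{1/2}|\tau|$ for $\Sigma_0$ and $\lesssim L^i$ for $\Sigma_i$, $i\ge1$. The $\tau$-dependent part of $\Sigma_i$ has size $\lesssim L^{i+1/2}|\tau|$ for all $i\ge0$.*

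We always take $L$ below a fixed negative power of $N$, and $\nu$ large. The error (8) is then smaller than any prescribed power of $N^{-1}$ and of $L$. We call such errors *negligible* and write $\simeq$ for equality up to them.

Integration by parts gives, for polynomial $\Phi(y)$,
$$
\langle\Phi\,(C_>^{-1}y+F)(g)\rangle\simeq\langle g\cdot\nabla\Phi\rangle ,\tag{10}
$$
whenever $g$ is band-limited like $y$ and $C_>^{-1}g$ is smooth. Choose $\Phi=(F-C_>^{-1}y)(g)$ in one component, and use $C_>-G_y=(C_>/C)^2(C-G)$, where $G_y$ is the covariance of $y^1$. For $L^2\hat p^2\le1$ we obtain
$$
\hat p^4\,(C-G)\simeq H(p)-S_F(p).\tag{11}
$$
Here $H=\langle\partial F^1/\partial y^1\rangle$, and $S_F\ge0$ is the spectral measure of $F^1$. The error in (11) is a measure of negligible total variation. The same identity holds for component $N$.

**Lemma 2.** *For $|\tau|\le2$, one has $m^2\gtrsim-N^{-1}\log N$. In the window $|\tau|\le N^{-1}\log^2N$,*
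$$
D\lesssim N^{-1/10},\qquad\delta_\parallel\lesssim D^{1/2},\qquad\int\min(1,L^2\hat p^2)(C-\bar G)\lesssim LD\quad(N^{-1}\le L\le1).\tag{12}
$$

**Lemma 3.** *Let $\tau$ lie in the window, and let $s\ge s'\gtrsim L\ge N^{-1/4}$. For $f,g$ of scale $s$, $g'$ of scale $s'$, and any $b$,*
$$
\Big\|\int f(x)\,q(x,x+b)\,dx\Big\|\lesssim N^{-1/2}(s^{-1}+s^{-3/2})+D,\tag{13}
$$
$$
\|q(g,g')\|\lesssim(ss')^{-1/2}\big[N^{-1/2}(1+s'^{-1/2})+sD\big].\tag{14}
$$
*Equation (14) also holds when $q$ is averaged over components $2,\dots,N-1$ only, and for the field $z$ of Sec. IV.*

These three statements are proved in Appendices A–C. From now on $\tau$ lies in the window.

## III. Phase transition temperature

Fix a small $\gamma>0$, and put $\mu=N^{-\gamma}$. The deficit carried by long wavelengths is
$$
\delta_\mu=\int(C-G)\frac{\mu^2}{\hat p^2+\mu^2}.
$$

**Proposition 4.** *There is $\omega_N=O(\log N)$, independent of $\tau$ and of the state, such that*
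$$
-\mu D\lesssim\delta-\frac1{16\pi^2N}\lesssim\delta_\mu+\mu D,\qquad |m^2-\omega_N/N|\lesssim\mu D .\tag{15}
$$

### A. Density fluctuations

Take $L=\mu^2$ and $\ell=L^{-30}$. Define $K=C_>(1-\beta_\ell)$, and let $\Pi(k)$ be the Fourier transform of $K(x)C_>(x)$. Since $K$ and $C_>$ are nonnegative in momentum space,
$$
0\le\Pi\lesssim\min(|k|^{-1},\ell),\qquad \Pi\gtrsim\min(|k|^{-1},\ell)\ \text{ for }|k|\le1 .
$$
The transform of $K(x)C_>(x+b)$ is bounded in modulus by $\Pi$, for every $b$.

In (10), take $g=K(x-\cdot)$ in component $j$, and take $\Phi$ to be $y^j(x')$ times the centered variable $q(x_1,x_2)$. Summing over $j$ gives
$$
N\big\langle q(x_1,x_2)\,;\,q(x,x')+(K\Sigma C_>)(x,x')\big\rangle
=K(x-x_1)C_>(x'-x_2)+(x_1\leftrightarrow x_2)+\text{remainder}.\tag{16}
$$
The remainder has two parts. The first is $N$ times the covariance of $q$ with the stationary field $\beta_\ell q-K\Sigma q$. The second is the term $K\langle q\rangle$ on the right-hand side.

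Regard (16) as an identity between spectral measures in the total momentum $k$. Lemma 3 and the Cauchy–Schwarz inequality bound the total variation of the remainder by
$$
L^{-3}\ell^{-1/2}+N^{O(\gamma)}\big(N^{-1/2}+N^{1/2}D+ND^2\big)\lesssim L^{10}ND ,\tag{17}
$$
provided $\gamma$ is small. The terms $\Sigma_i$ with $i\ge2$ obey the same bound. We omit errors of size (17) for the rest of this subsection.

Consider the spectral measure of the centered field $\sqrt N\,q(x,x+b)$. By (13), its mass in $|k|\le1/s$ is $\lesssim s^{-2}+s^{-3}$. We now use (16) three times.

1. On a shell $|k|\sim1/s$ with $s\le1$, the right-hand side has mass $\lesssim s^{-2}$, and the term $K\Sigma C_>$ has mass $\lesssim s\cdot s^{-3}$. So the bound improves to $s^{-2}$ for all $s\gtrsim L$.

2. With this bound, $K\Sigma C_>$ contributes at most $\sum_s\min(s,\ell)s^{-2}\lesssim L^{-1}$, summed over dyadic $s$. Hence $N\langle q;q\rangle$ equals the right-hand side of (16), which is $O(L^{-2})$, up to $O(L^{-1})$.

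3. Put $x_1=x_2$ and $x=x'$, and let $V$ be the spectral measure of $\sqrt N\sigma_y$, centered. The local part of $\Sigma$ gives $(1+\Pi)V$, and $\Sigma_1$ has size $L$. Dividing by $1+\Pi$,
$$
V=V_0\,dk+V',\qquad V_0=\frac{2\Pi}{1+\Pi},\qquad |V'|(|k|\le1/s)\lesssim Ls^{-2}.\tag{18}
$$

### B. The deficit

The transverse components are equivalent, so $\langle F^1F^1\rangle$ can be averaged over them. This gives
$$
\langle F^1(0)F^1(x)\rangle=\langle\Sigma\,;C_>\Sigma\rangle(0,x)+O\big(N^{O(\gamma)}(\theta^3+D^2)\big).
$$
Let $\psi$ be a test function with $|\psi|*C\lesssim\mu^{-1}(k^2+\mu^2)^{-1}$, smooth on scale $\mu$. The measure $V'$ and the terms containing $\Sigma_1$ contribute at most
$$
N^{-1}\sum_sLs^{-2}\,\mu^{-1}\min(s^2,\mu^{-2})\lesssim\mu D .
$$
The errors (17) contribute less. Therefore
$$
\int\psi\,S_F=\frac1N\int V_0\,(\psi*C_>)+O(\mu D).\tag{19}
$$

Choose
$$
\psi=\beta_{2L}\Big[\frac1{(\hat p^2+\mu^2)^2}-\frac{c_*\mu^2}{(\hat p^2+\mu^2)^3}\Big],
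$$
where $c_*=4+O(L\mu)$ is fixed by $\int\psi=0$. Then
$$
0\le1-\psi\hat p^4\lesssim\frac{\mu^2}{\hat p^2+\mu^2}+\min(1,L^2\hat p^2).
$$
By (12), it follows that
$$
0\le\delta-\int\psi\,\hat p^4(C-G)\lesssim\delta_\mu+LD .\tag{20}
$$
We insert (11). The local part of $H$ drops out because $\int\psi=0$. The rest satisfies $|H(p)-H(0)|\lesssim L|p|D$ by (9) and (B1), so $\int\psi H=O(LD\log N)$.

It remains to evaluate (19). This is an explicit integral, and we may let $\varepsilon\to0$ in it. Let $\psi_\infty$ be $\psi$ with $\beta_{2L}=1$ and $c_*=4$. In position space, $\psi_\infty(x)=-|x|e^{-\mu|x|}/8\pi$. Thus $-\psi_\infty*C$ is the transform of $e^{-\mu|x|}/32\pi^2$:
$$
-\psi_\infty*C=\frac1{32\pi^2}\,\frac{8\pi\mu}{(k^2+\mu^2)^2}.\tag{21}
$$
Since $\int\psi=0$ and $|\nabla_pC_L|\lesssim L^3$, we have $|\psi*C_L|\lesssim L^3\log N$. Also $|(\psi-\psi_\infty)*C|\lesssim L^3+L/k^2$. Because $V_0\lesssim\min(1,1/|k|)$ is supported in $|k|\lesssim1/L$, these corrections change $\int V_0(\psi*C_>)$ by $O(L\log^2N)$.

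Finally, (21) is an approximate delta function of weight $1/32\pi^2$, and $0\le2-V_0\lesssim\min(1,|k|+1/\ell)$. Therefore
$$
-\int\psi\,S_F=\frac1{16\pi^2N}+O(\mu D).
$$
With (20), this proves the first part of (15).

### C. The equation of state

Now test (11) with a smooth $\psi_0\ge0$ of unit integral, supported in $|p|\le\mu$. The left-hand side is $O(\mu D)$. By (19), $\int\psi_0S_F$ is a $\tau$-independent number of order $N^{-1}\log N$, up to $O(\mu D)$.

The local part of $H$ is
$$
\langle\sigma_y\rangle+\frac2NG_y(0)=m^2+O(LD),
$$
by (7) and (12). The other terms of $H$ are as follows.

- $\Sigma_0$ is a $\tau$-independent kernel of size $O(N^{-1}\log N)$, up to $O(L^{1/2}|\tau|)$.
- $\langle\Sigma_1[q]\rangle=O(LD)$.
- $\langle\Sigma_2[q,q]\rangle$ takes the value given by the right-hand side of (16), up to $O(LD)$, by step 2 above.
- The terms in which the derivative acts on $\Sigma-\sigma_y\delta$ carry a factor $1/N$. They take their values at $q=0$, $G_y=C_>$, up to $O(N^{O(\gamma)}\theta/N)$.
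- All higher terms are $O(N^{O(\gamma)}\theta^3)$.

Collecting the $\tau$-independent numbers into $\omega_N/N$ proves the second part of (15). ∎

### D. The coefficient $c_1$

Restoring $\lambda$, Eq. (3) reads $\rho_*-\rho_0=-a/\Lambda^2$. The density of each species changes by $4\pi/\Lambda^2$ times this amount. With $\Delta T_c/T_c^0=-\frac23\Delta n/n$ [1,5], the theorem gives
$$
c_1=\frac{8\pi}{3\zeta(3/2)^{4/3}}+O(N^{-c}),\qquad \frac{8\pi}{3\zeta(3/2)^{4/3}}\approx2.33 .\tag{22}
$$
Here the dilute limit is taken first, and $c_1$ refers to the onset described by (2).

## IV. Condensate fraction

We must still show that a condensed state cannot hide an additional deficit at long wavelengths.

**Proposition 5.** *If $M^2\ge N^{-1/4000}$, then $\delta_\mu\lesssim N^{-c}D$ for some $c>0$.*

### A. A screened Bogoliubov inequality

We now take $L\approx N^{-\gamma'}$, a multiple of $\varepsilon$, with $\gamma'\ll\gamma$. We write $\preceq$ for bounds that hold up to a factor $N^{O(\gamma')}$.

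Let $z=\beta_L\phi+L\times(\text{white noise})$, restricted to $|p_i|<\pi/L$. This is a field on $L\mathbb Z^3$. It can be realized so that $y_L=Jz$ with $J=L^{-2}C_L\beta_L$, and it carries the same information about $\phi$ as $y_L$.

Rescale this lattice to $\mathbb Z^3$. The free covariance of $z$ is $\mathcal C=1+\beta^2/\hat p^2$, with $\beta=\beta(\hat p^2)$. Its inverse $P$ is smooth and periodic, with $P\sim p^2$ near zero. The actual transverse covariance satisfies $\mathcal C-G_z=\beta^2(C-G)$.

Write $\Sigma$ for $J^T\Sigma J$. By (9) and (14),
$$
\|\Sigma(x,x')\|\preceq\theta,\qquad|\langle\Sigma(x,x')\rangle|\preceq D,
$$
with rapid decay in $x-x'$. For a polynomial vector field $X$, Eq. (10) becomes
$$
\langle\Phi\,\partial^*X\rangle\simeq\langle X\cdot\nabla\Phi\rangle,\qquad\partial^*X=X\cdot(P+\Sigma)z-{\rm div}X .\tag{23}
$$

Let $u=z^1$. Let $f\ge0$ be a smooth bump of height one and radius $r$, with $N^{\gamma/2}\le r\le N^2$. We rotate $u$ toward a vector $w\perp e_1$, and put $U=w\cdot z$. There are two choices of $w$.

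*(i) Global condensate*, for $r>D^{-0.505}$. Take $w=e_N/M$ and $\ell=D^{-1/2}$. Then $\bar U=\langle U\rangle=1$ and $W=\langle|w|^2\rangle=M^{-2}$. Also $\|U-\bar U\|\preceq\varsigma$ with $\varsigma=1/M$.

*(ii) Local condensate*, for $r\le D^{-0.505}$. Take $R=r^{1.02}$ and $\ell=R^{1/5}$. Let $\chi$ be a smooth function equal to 1 for $|x|\le R$ and to 0 for $|x|\ge2R$. Put
$$
w=\frac1{N-2}\sum_{j=2}^{N-1}z^j(P\chi)\,e_j .
$$
The function $P\chi/R$ has scale $R$, and it is negligible for $|x|\le R/2$. So $w$ may be held fixed under the variations below. With $\theta_R=N^{-1/2}+RD$, Eq. (14) gives
$$
W\asymp R/N,\qquad\big\||w|^2/W-1\big\|\preceq\theta_R,\qquad\|U-\bar U\|\preceq\varsigma=R^{1/2}\theta_R\lesssim1 .
$$
For $|x|\le R$ we have $\bar U=1-d$, where $d=(\mathcal C-G_z)P\chi$. In momentum space one reads off $|d|\preceq RD$ and $|Pd|\preceq D/R$.

In both cases define
$$
\Gamma=[P,f],\qquad K=\mathcal C(1-\beta_\ell),\qquad\eta=K\Gamma^Tu,
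$$
$$
X=X_R-Y,\qquad X_R=f\,(Ue_1-uw),\qquad Y=\eta\,w .
$$
The field $X_R$ is a local rotation. The field $Y$ screens the current that this rotation induces at wavelengths below $\ell$. Their divergences are
$$
\partial^*X_R\simeq(u,[P+\Sigma,f]U),\qquad\partial^*Y\simeq(\eta,(P+\Sigma)U).
$$

Expanding $\langle(u(Pf)-\partial^*X)^2\rangle\ge0$ with (23) gives, up to negligible terms,
$$
I[f]:=\int|\hat f|^2P^2(\mathcal C-G_z)\le(f,Pf)-2(Pf,f\bar U)+\langle(\partial^*X)^2\rangle .\tag{24}
$$
We evaluate the last term as
$$
\langle X_R\cdot\nabla\partial^*X_R\rangle-2\langle Y\cdot\nabla\partial^*X_R\rangle+\langle Y\cdot\nabla\partial^*Y\rangle .
$$
Define
$$
\mathcal E(U)=-\tfrac12\sum_{x,x'}P(x-x')(f_x-f_{x'})^2U_xU_{x'},
$$
and let $\mathcal E_\Sigma$ be the same expression with $\Sigma$ in place of $P$. With $K'=2K-KPK=\mathcal C(1-\beta_\ell^2)$, the result is
$$
\langle(\partial^*X)^2\rangle\simeq\langle\mathcal E(U)\rangle+\big\langle|w|^2[\mathcal E(u)-(\Gamma^Tu,K'\Gamma^Tu)]\big\rangle+T_1+T_2 ,\tag{25}
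$$
$$
T_1=\big\langle\mathcal E_\Sigma(U)+|w|^2\big[\mathcal E_\Sigma(u)-2(u,[\Sigma,f]\eta)+(\eta,\Sigma\eta)\big]\big\rangle .
$$
The term $T_2$ collects the contributions in which $\Sigma$ is differentiated.

### B. Estimate of the terms

Decompose $K$ into dyadic pieces, each $s^2$ times a smooth function of scale $s\le\ell$. Since $P$ annihilates affine functions, $\Gamma$ gains a factor $1/(rs)$ on such a piece. Thus $\eta_x=u(g_x)$, where $g_x$ is a sum over $s$ of $s/r$ times functions of scale $s$. It decays rapidly for $|x|>2r$. It follows that $\|\eta_x\|\lesssim\ell^{1/2}/r$. In the same way, the kernel of $\Gamma K'\Gamma^T$ has absolute sum $\lesssim r\log\ell$.

*The second term of (25).* Replace $\langle|w|^2u_xu_{x'}\rangle$ by $W\mathcal C(x-x')$. The error is $\preceq rWD$ in case (i) and $\preceq rW\theta_R$ in case (ii).

Let $\mathcal E_0$ be the value of $\mathcal E(u)$ under the covariance $\mathcal C$. Since $\mathcal C\Gamma\mathcal C=[f,\mathcal C]$, we have $2\mathcal E_0={\rm tr}\,\Gamma\mathcal C\Gamma^T\mathcal C$. The term therefore becomes
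$$
-W\mathcal E_0+W\,{\rm tr}\,\Gamma\mathcal C\beta_\ell^2\Gamma^T\mathcal C .
$$
The function $\sqrt P$ is Lipschitz, so $[P(k+p)-P(k)]^2\lesssim p^2[P(k+p)+P(k)]$. The trace is then at most a constant times
$$
\int_p|\hat f|^2p^2\int_k\beta_\ell^2(k)\,[\mathcal C(k)+\mathcal C(k+p)]\lesssim r/\ell .
$$

*The first term.* We show that it equals $\mathcal E(\bar U)+W\mathcal E_0$ up to a small error, so that $W\mathcal E_0$ cancels. In case (i), the error is $\preceq rW\delta_\parallel\lesssim rWD^{1/2}$.

In case (ii), apply (23) to the vector field $wK(x-\cdot)$:
$$
\langle U_{x'};U_x\rangle\simeq WK(x-x')+\langle U_{x'};(\beta_\ell U)_x\rangle-\langle U_{x'};(K\Sigma U)_x\rangle .
$$
Here $|\mathcal C-K|\lesssim1/\ell$ pointwise. By (14), $\beta_\ell U$ fluctuates by $\preceq\varsigma\ell^{-1/2}$, and $\|K\Sigma U\|\preceq\ell^2\theta$. The error is thus
$$
\preceq r\,(W/\ell+\varsigma^2\ell^{-1/2}+\varsigma\ell^2\theta).
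$$

*The term $T_2$.* The variations of $Nq(x,x')$ along $X_R$ and $Y$ are
$$
(f_x-f_{x'})(U_xu_{x'}-u_xU_{x'})\qquad\text{and}\qquad\eta_xU_{x'}+U_x\eta_{x'} .
$$
The term $T_2$ is $N\mathcal V''$ evaluated on two variations of $q$. Hence $|T_2|\preceq r\ell(1+\varsigma^2)/N$.

*The term $T_1$.* The parts without $\eta$ are $\preceq r(D+\theta\varsigma+\theta\varsigma^2+W\theta)$. The parts with $\eta$ are $\preceq rW\theta\ell$.

In case (i) we need a better bound on the latter. Since $w$ is deterministic, we may average $u\otimes u$ over the transverse components. Splitting this average into $\mathcal C+q$ and using (14) gives
$$
\preceq rW[\ell D+\theta\ell(\theta+\ell D)]\lesssim rWD^{1/2}.
$$

*The mean terms.* In case (i), $\mathcal E(1)=(f,Pf)$, so the mean terms in (24) cancel. In case (ii), expanding $(f_x-f_{x'})^2$ gives
$$
(f,Pf)-2(Pf,f(1-d))+\mathcal E(1-d)=(f^2,Pd)+\mathcal E(d)\preceq r^3D/R+r(RD)^2 .
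$$

We now add these bounds. In case (i) we use $\theta^2\lesssim D$ and $M^2\le ND$. In case (ii) we use $\theta_R+\theta\ell\lesssim R^{-1/10}$. The results are
$$
\text{(i)}\quad I[f]\preceq r\,(D^{1/2}M^{-2}+D),\qquad\text{(ii)}\quad I[f]\preceq r\,(r^2D/R+D+R^{9/10}\theta_R^2).
$$

Since $|\hat f|\gtrsim r^3$ for $|p|\le1/r$, the deficit $\Delta(r)$ in the shell $1/2r\le|p|\le1/r$ is $\preceq I[f]/r^2$. Using $\theta_R^2\lesssim D+R^2D^2$, we find
$$
\text{(i)}\quad\Delta(r)\preceq(D^{1/2}M^{-2}+D)/r,\qquad\text{(ii)}\quad\Delta(r)\preceq Dr^{-1/50}+D^2r^{1.96}.
$$
Sum over dyadic $r$, changing from (ii) to (i) at $r=D^{-0.505}$. Shells with $r>N^2$ contribute $\preceq N^{-2}$, because $G\ge0$. Physical momenta above $\mu^{1/2}$ contribute at most $\mu D$ to $\delta_\mu$. Thus
$$
\delta_\mu\preceq D\big[N^{-\gamma/100}+D^{0.005}(1+M^{-2})\big].
$$
Since $D\lesssim N^{-1/10}$, Proposition 5 follows for sufficiently small $\gamma'$. ∎

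### C. Proof of the theorem

By (12), $\bar\delta-\delta=O(D^{1/2}/N)$.

Suppose first that $M^2\ge N^{-1/4000}$. Propositions 4 and 5 give $\bar\delta=1/(16\pi^2N)+O(N^{-c}D)$. Since $n_0=m^2-\tau+\bar\delta$, we get $D\lesssim N^{-1}\log^2N+N^{-c}D$, and hence $D\lesssim N^{-1}\log^2N$. After decreasing $c$, Eq. (7) gives $n_0=\rho-\rho_*+O(N^{-1-c})$. As $n_0\ge0$, we may replace $\rho-\rho_*$ by its positive part.

Suppose instead that $M^2<N^{-1/4000}$. Then $n_0=O(N^{-1-c})$, and $\bar\delta=\tau+n_0-m^2$ again gives $D\lesssim N^{-1}\log^2N$. The lower bound in (15) yields $\rho-\rho_*\le O(N^{-1-c})$. So the second relation in (2) holds in this case too.

In both cases $\rho-\rho_0=m^2-\tau=\omega_N/N-\tau+O(N^{-1-c})$. This is the first relation in (2), with
$$
\alpha_*=\alpha_0-\frac1N\Big(\omega_N+\frac1{16\pi^2}\Big).
$$
The range $|\alpha-\alpha_*|\le N^{-1}\log N$ lies inside the window for $\tau$. ∎

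## V. Nepomnyashchii–Nepomnyashchii identity

In the ring and ladder approximations of Ref. [2], the off-diagonal self-energy at zero momentum is $n_0V_{\rm eff}$. The NN identity then requires the effective interaction to vanish there.

The exact density fluctuations define an effective interaction $1-V/2$, in units of the bare coupling. By (18), it has the s-RPA form $1/(1+\Pi)$, up to the errors stated there. Its average over $|k|\le\mu$ is $O(\mu)$, on both sides of the transition.

Screening is therefore complete at large $N$, and the residual value $1/2$ of the vertex-corrected RPA does not occur. The same fact fixes the shift, since Sec. III B uses $V_0$ essentially only through its limit 2 at small momentum. We have not proved the NN identity for the self-energy itself.

## VI. Summary

We have located the onset of condensation of the $N$-component Bose field, uniformly in the cutoff, with a relative error $O(N^{-c})$ in the shift. The table compares this result with the approximations of Ref. [2], which refer to $N=2$.

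| Theory | $c_1$ | Transition | Error control |
|---|---|---|---|
| Generalized RPA | 6.7 | first order | none |
| Many-body $T$-matrix | 3.9 | second order | none |
| s-RPA | 2.1 | second order | none |
| RPA | 1.1 | first order | none |
| This work, large $N$ | $8\pi/[3\zeta(3/2)^{4/3}]+O(N^{-c})$ | any jump is $O(N^{-c})$ times the shift | proved |

Three limitations remain. First, the theorem requires large $N$ and says nothing about $N=2$. Second, it concerns the classical field. The reduction of the quantum gas to this field [1] is used only to express the result as $c_1$, and it is not proved here. Third, we prove long-range order above the threshold, but below it we show only $n_0=O(N^{-1-c})$ within the stated range of $\alpha$. Showing that $n_0$ vanishes there would identify the onset with the thermodynamic critical point from both sides.

## Appendix A: The effective force

*Formal solution.* Let $\dot C=\partial_LC_L$, and let $\Sigma'=\delta\Sigma/\delta q$. Polchinski's equation for $\mathsf V=N\mathcal V(q)$ is
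$$
\partial_L\mathsf V=\tfrac12{\rm tr}\,\dot C\nabla^2\mathsf V-\tfrac12(\nabla\mathsf V,\dot C\nabla\mathsf V).
$$
The explicit $L$-dependence of $q$ cancels the term $\frac N2{\rm tr}\,\dot C\Sigma$. Up to constants, what remains is
$$
\partial_L\mathcal V=-\tfrac12{\rm tr}\,\dot C\Sigma(q+C_>)\Sigma+\frac1N\int\dot C(x-x')\Sigma'(x,x_1;x',x_2)(q+C_>)(x_1,x_2).\tag{A1}
$$
We solve (A1) in powers of the coupling, counting $\tau$ as second order. Let $\mathcal V^{(k,j)}$ be the term of order $k$ and degree $j$ in $q$, where $1\le j\le k+1$.

The *size* of a kernel is its absolute integral with one point fixed, weighted by an arbitrary fixed power of $1+{\rm diam}/L$. We minimize over kernels that agree on functions with spectrum in $L^2\hat p^2\le16$. Only such functions enter (A1), and the size of a given kernel does not increase with $L$.

The kernel $\dot C$ has size $\lesssim L$ and supremum $\lesssim L^{-2}$. Also $|C_>(x)|\lesssim1/L$. For $L<\varepsilon$, read $\varepsilon$ for $L$ in all weights and bounds.

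We claim that
$$
{\rm size}\,\mathcal V^{(k,j)}\lesssim L^{k+j-3}\mathcal L^k .\tag{A2}
$$
Use induction upward in $k$ and downward in $j$. The bounds on $\dot C$ and $C_>$ show that the $(k,j)$ part of the right-hand side of (A1) has size $\lesssim L^{k+j-4}\mathcal L^k$. For $k+j\ge4$, we integrate from $L=0$ with zero initial value, which gives (A2).

Three terms remain. The first two are
$$
\mathcal V^{(1,2)}=\tfrac14\int q(x,x)^2,\qquad\mathcal V^{(1,1)}=-\frac{C_>(0)}N\int q(x,x).
$$
The terms $(2,2)$ and $(2,3)$ are built from these and have no logarithm. The third is $(2,1)$. Its source $t_s(x-x')$ at scale $s$ has size $\lesssim1/(Ns)$. We take its kernel to be
$$
\int_0^L[t_s-\hat t_s(0)\delta]\,ds+\Big[\frac\tau2-\int_L^1\hat t_s(0)\,ds\Big]\delta .
$$
At scale $L$, the first integrand may be convolved with $\beta_{L/4}$, which gains a factor $s/L$. Apart from $\tau/2$, this kernel therefore has size $\lesssim\mathcal L/N$.

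At $L=0$ the solution equals the interaction in (1), with
$$
\alpha_0=(1+2/N)\rho_0+2\int_0^1\hat t_s(0)\,ds .
$$
Every source of degree one in (A1) contains either a factor $1/N$ or an earlier term of degree one. All terms of degree one therefore carry a factor $1/N$ or $\tau$. Outside $\sigma_y$, the parameter $\tau$ first appears at third order. Truncating at any order $k_0$ thus gives (9) with the stated bounds.

*The remainder.* The posterior law of $\phi$ given $\mathcal F_s$ is the Gaussian with mean $y_s$ and covariance $C_s$, reweighted by the interaction. Hence $\langle\phi|\mathcal F_s\rangle=y_s-C_sF^{\rm ex}_s$. As $s$ decreases by $ds$, the field evolves by [15]
$$
dy=-\dot CF^{\rm ex}\,ds+\dot C^{1/2}dB .
$$
The resulting identities for polynomial moments hold on the torus and pass to our state.

Let $e_s=F_s^{\rm ex}-F_s$. Let $\mathsf r_s$ be the residual of the truncated solution in Polchinski's equation. Since $F_0=\sigma\phi$, Itô's formula gives
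$$
e_L(g)=-\Big\langle\int_0^L\big(g,\ \nabla\mathsf r_s+\nabla F_s\,\dot C_se_s\big)\,ds\ \Big|\ \mathcal F_L\Big\rangle ,\qquad g=\beta_{L/2}(x-\cdot).\tag{A3}
$$
By (4) and $n_0\le1/L$, the variable $(s/N)^{1/2}|y_s(x)|$ has bounded moments of every order. By (A2), the first term in the integrand of (A3) is $\lesssim N^{1/2}s^{\nu}$ in $L^2$, once $k_0$ is large.

The operator $\nabla F_s$ is an integral of deterministic kernels of total size $\lesssim1/s$, multiplied by random factors $Z$ with bounded moments of every order. We split according to the size of $Z$:
$$
\|Z\,\dot Ce\|_2\le s^{-1/2}\|\dot Ce\|_2+\|Z\,1_{|Z|>s^{-1/2}}\|_4\,\|\dot Ce\|_4 .
$$
The first factor in the last term is smaller than any power of $s$. The second satisfies $\|\dot Ce\|_4\lesssim N^{1/2}s^{-3/2}$. This follows from (A2), (4), and
$$
\dot CF^{\rm ex}=\dot CC_s^{-1}(y_s-\langle\phi|\mathcal F_s\rangle).
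$$
For $s<\varepsilon$ one bounds $\sigma\phi$ directly instead.

Put $E(s)=N^{-1/2}\|\beta_{s/2}e_s(x)\|_2$. Since $\dot C_s=\dot C_s\beta_{s/2}$, we obtain
$$
E(L)\lesssim L^\nu+\int_0^Ls^{-1/2}E(s)\,ds .
$$
Grönwall's inequality gives (8). ∎

## Appendix B: A priori bounds

Let $|\tau|\le2$ and $L\le\min(1,1/n_0)$. For $g=\delta_x\pm\delta_{x'}$ and a small constant $c_0$, put
$$
Z=c_0L\big[|\tilde y(g)|^2/N-C_>(g,g)\big].
$$
Then $Z\ge-1$ and $\langle Z\rangle\gtrsim-LD$. Gaussian domination gives $\langle e^Z\rangle\le1+O(1/N)$. On $Z\ge-1$ one has $e^Z-1-Z\gtrsim|Z|^i$ for each $i\ge2$. Adding the mean of $y$, we conclude that
$$
|\langle Lq\rangle|\lesssim\min(1,LD),\qquad\langle|Lq|^i\rangle\lesssim\min(1,N^{-1}+LD)\quad(i\ge2).\tag{B1}
$$
Let $\bar\delta_y=\int(C_LA_L)^2(C-\bar G)\le\bar\delta$. Equations (9) and (B1) give
$$
H(p)\le\tau+n_0-\bar\delta_y+O\big(\min(1,LD)+\mathcal L/N+L^{1/2}|\tau|\big).\tag{B2}
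$$
For component $N$ there is an additional term $O(n_0)$.

Next, $\langle\sigma\phi^N\rangle=0$, so $\langle F^N\rangle\simeq0$. Separate the mean of $y^N$ and apply the Cauchy–Schwarz inequality. For $M\ge1$ this gives
$$
m^2\lesssim LD+\frac1{NL}+L^{1/2}|\tau|+\frac{(N^{-1}+LD)^{1/2}}{L^{3/2}M}.\tag{B3}
$$

*Step 1.* Use (11) and (B2) on each dyadic shell, with $L$ of order $\min(1/|p|,N^{-10},1/n_0)$. On shell averages, every component satisfies
$$
\hat p^4(C-G)\lesssim n_0+\log(N+|p|).
$$
Together with $C-G\le C$, this gives $\bar\delta\lesssim(n_0+\log N)^{1/2}$. It also gives $\bar\delta-\bar\delta_y\lesssim L(n_0+\mathcal L)$ for these values of $L$.

*Step 2.* Suppose that $n_0\ge N^{1/10}$. Then $m^2=\tau+n_0-\bar\delta\gtrsim n_0$. But (B3) with $L=1/n_0$ gives $m^2\lesssim1+n_0N^{-1/2}$, a contradiction. Hence $n_0<N^{1/10}$ and $D\lesssim N^{1/10}$.

*Step 3.* For $L\le N^{-10}$, Eq. (B2) now reads $H\le m^2+O(\mathcal L/N)$. On shell averages with $|p|\ge N^{-1}$, it follows that
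$$
0\le\hat p^4(C-G)\le m^2+O\big(N^{-1}\log(N+|p|)\big),\tag{B4}
$$
with an additional $O(n_0)$ for $G_\parallel$. This proves the lower bound on $m^2$. It also gives
$$
\delta\lesssim(m^2_++N^{-1}\log N)^{1/2}.
$$
In the window, $m^2\lesssim D$, so (B4) yields the last two bounds in (12).

*Step 4.* In the window, $\bar\delta=\tau+n_0-m^2$ gives $D\lesssim n_0+N^{-1}\log^2N$. If $n_0\le N^{-1/2}$, we are done. Otherwise $D\lesssim n_0$, and (B3) with $L=N^{-1/10}$ gives $m^2\lesssim Ln_0+N^{-2/5}$. Then
$$
n_0=m^2-\tau+\bar\delta\lesssim(Ln_0)^{1/2}+N^{-1/5},
$$
so $n_0\lesssim N^{-1/10}$. ∎

## Appendix C: Concentration

For a form $B$, write $Q(B)=N^{-1}(\phi,B\phi)-{\rm tr}\,BC$.

By Lemma 2, $\rho(\tau')\ge\rho_0-\tau'-O(N^{-1}\log N)$ for $|\tau'|\le2$. Since $\mathsf p'=-N\rho/2$ almost everywhere, Eq. (6) gives, for $0\le t\le\frac12$,
$$
\big\langle e^{-NQ(t)}\big\rangle\le\exp\Big[N\!\int t^2+O(ND)\!\int t\Big].
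$$
Let $\kappa\ge0$ satisfy $\int\kappa\lesssim1$ and $\kappa\lesssim s^{-3}$. Taking $t=N^{-1/2}s^{3/2}\kappa$ yields
$$
\|Q(\kappa)_-\|\lesssim N^{-1/2}s^{-3/2}+D .\tag{C1}
$$

Now let $B$ be a symmetric form with $\pm B\le\kappa$. The forms $\kappa\pm B$ lie between 0 and $2\kappa$, and
$$
{\rm tr}(\kappa C)^2=\iint\kappa(x)\kappa(x')C(x-x')^2\lesssim s^{-2},
$$
uniformly in $\varepsilon$. By (5), the positive parts of $Q(\kappa\pm B)$ are $\lesssim N^{-1/2}s^{-1}+D$. The term $D$ covers the contribution of $\langle\phi\rangle$.

Since $\pm Q(B)=Q(\kappa\pm B)-Q(\kappa)$, Eq. (C1) gives
$$
\|Q(B)\|\lesssim N^{-1/2}(s^{-1}+s^{-3/2})+D .\tag{C2}
$$
By Jensen's inequality, the part of (13) that is quadratic in $\phi$ is of this type. So is $g\otimes g$ for $g$ of scale $s$.

For (14), put $g_\pm=\sqrt s\,g\pm\sqrt{s'}\,g'$. Then
$$
\pm2\sqrt{ss'}\,Q(g,g')=Q(g_\pm,g_\pm)-sQ(g,g)-s'Q(g',g').
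$$
Bound the first term from above by (5), using $(g_\pm,Cg_\pm)\lesssim1$. Its mean-field part contributes $\lesssim sD$. Bound the other two terms by (C2). This gives (14) for $\phi$.

The fields $y$ and $z$ are smoothings of $\phi$ plus independent Gaussian noise. The pure noise terms obey (13) and (14) by direct calculation. The mixed terms are Gaussian given $\phi$, with variances controlled by (5), and obey the same bounds.

Finally, omitting components 1 and $N$ changes $q(g,g')$ by $\lesssim(ss')^{-1/2}(N^{-1}+sn_0)$, by (4). ∎
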